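# The exact solvability region of the parabolic Anderson model with fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension and for all Hurst parameters, when the parabolic Anderson model with Wick product and fractional noise has a square-integrable solution. A global solution exists if and only if
$$\min(2H_0,1)+H_1+\dots+H_d>d\qquad\text{and}\qquad 2H_0+\min_{j\ge1}H_j>\tfrac54 .$$
In dimension one this proves a conjecture of Liu, Hu and Wang. We also classify local solvability and prove matching upper and lower moment bounds throughout the global region. For $H_0>1/2$ and an arbitrary nonnegative spatial covariance, we find the exact condition that replaces Dalang's.

## 1. Introduction

Consider
$$\partial_tu=\tfrac12\Delta u+u\diamond\dot W,\qquad u(0,\cdot)=1,\qquad x\in\mathbb R^d. \tag{1}$$
Here $\diamond$ is the Wick product and $W$ is a fractional Brownian sheet, with Hurst parameters $H_0\in(0,1)$ in time and $H_1,\dots,H_d\in(0,1)$ in space. Write $|H|=H_1+\dots+H_d$.

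Equation (1) has one candidate solution, a Wiener chaos series. Let $M_t\in[1,\infty]$ be the sum of the squared $L^2$ norms of its terms. The solvability problem asks for which parameters $M_t<\infty$. Precise definitions are in Section 2.

### Previous results

* For nonnegative covariances, Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$ on the spatial spectral measure is sufficient (Hu, Huang, Nualart and Tindel [HHNT]).
* For $H_0>1/2$, X. Chen [C1] gave sufficient conditions that allow some $H_j<1/2$. For $d=1$ they read $H_0+H_1>3/4$. Part of the critical case $|H|=d-1$ is treated in [C1, CDOT].
* For $H_0<1/2$, X. Chen [C2] gave sufficient conditions. For $d=1$ they read $4H_0+H_1>2$ if $H_1\ge1/2$, and $2H_0+H_1>5/4$ if $H_1<1/2$.
* Z.-Q. Chen and Hu [CH] proved that $2H_0+H_1>5/4$ is necessary when $d=1$ and $H_0\ge1/2$.
* For $H_0\ge1/2$, Liu, Hu and Wang [LHW] determined when each individual chaos is finite, and they completed the case $H_0=1/2$. In general dimension they proved convergence of the series under the further assumptions $|H|>d-1$ and $H_0>\sum_j(3/4-H_j)_+$.

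For $d=1$ and $H_0>1/2$, [LHW] also shows that $2H_0+H_1>5/4$ is sufficient if $H_1>1/20$ or $4H_0+12H_1>3$, and conjectures that this restriction can be removed. The recent account in [WXZ] still records this partial result.

### New results

Consider the conditions
$$\text{(A)}\quad 2H_0+|H|>d,\qquad\qquad \text{(B)}\quad 2H_0+\min_{1\le j\le d}H_j>\tfrac54 .$$

**Theorem 1.** Let $d\ge1$ and $(H_0,\dots,H_d)\in(0,1)^{d+1}$.

1. If (A) and (B) hold and $|H|>d-1$, then (1) has a unique global solution.
2. If (A) and (B) hold and $|H|=d-1$, there is $t_*\in(0,\infty)$ such that (1) has a unique solution on $[0,t_*)$ and $M_t=\infty$ for $t>t_*$.
3. In all other cases $M_t=\infty$ for every $t>0$, so there is no local solution.

This proves the conjecture of [LHW], and it also settles higher dimensions and noise that is rough in time. For example, $(H_0,H_1)=(0.65,0.01)$ and $(0.2,0.9)$ are solvable, and neither is covered by the results above.

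For $d\ge2$ and $H_0\ge 1/2$, [CH] states that $|H|>d-1$ alone is sufficient. Condition (B) cannot be omitted, as already follows from [LHW].

Put
$$\gamma=2H_0+|H|-d,\qquad \theta=\min(2H_0,1)+|H|-d.$$

**Theorem 2.** In case 1 of Theorem 1, all moments of $u(t,x)$ are finite. There are $c,C>0$ such that, for all real $p\ge2$ and $t>0$ with $pt^\gamma\ge C$,
$$c\,p^{1+1/\theta}t^{\gamma/\theta}\le\log\mathbb E|u(t,x)|^p\le C\,p^{1+1/\theta}t^{\gamma/\theta}.$$

Moment estimates in parts of this region appear in [HHNT, C1, C2, LHW]. The new point is that both bounds hold in all of it.

**Theorem 3.** Let the noise be fractional in time with $H_0>1/2$. Let its spatial covariance be any nonnegative, nonnegative definite tempered measure, with spectral measure $\mu$. Set
$$L=\limsup_{R\to\infty}R^{-2}\mu\{|\xi|\le R\}.$$
There are $c,C>0$, depending only on $d$ and $H_0$, such that $M_t<\infty$ if $Lt^{2H_0-1}<c$, and $M_t=\infty$ if $Lt^{2H_0-1}>C$. Thus a global solution exists if and only if $L=0$, and a local solution exists if and only if $L<\infty$.

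In particular, Dalang's condition is not necessary for global solvability. Take $d=2$ and $\mu(d\xi)=d\xi/\log(e+|\xi|^2)$. The covariance is a mixture of Gaussians, because $r\mapsto1/\log(e+r)$ is completely monotone. Dalang's condition fails, but $L=0$.

### Method

We start from Balan's treatment of the additive equation [B]. She writes the fractional time norm in the temporal frequency variable, freezes the weight on a frequency window, and evaluates what remains by Plancherel's theorem. Following [FK], she also controls a weighted intersection functional of two independent paths by a maximum principle that comes from Fourier positivity.

We apply these two steps inside the exponential of the intersection functional, on every dyadic window. Plancherel's theorem turns the window $|\tau|\approx m$ into a sum over time blocks of length $1/m$. This restores the Markov property, and the resulting transfer operator is positive in Fourier space. Hölder's inequality then recombines the windows.

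The other tools are standard: the moment formula of [HN], Hölder splitting of the covariance as in X. Chen's work, a weighted form of Khasminskii's argument, and hypercontractivity as used by Lê [L].

## 2. The second-moment series

Write $\zeta=(\tau,\xi)\in\mathbb R\times\mathbb R^d$ and $\hat\varphi(\zeta)=\int e^{i(\tau s+\xi\cdot y)}\varphi(s,y)\,ds\,dy$. A noise with spectral measure $\nu$ satisfies $\mathbb EW(\varphi)^2=\int|\hat\varphi|^2d\nu$. All spectral measures below are symmetric in $\tau$ and in $\xi$.

Put $\alpha_j=2-2H_j\in(0,2)$, $\alpha=\sum_{j\ge1}\alpha_j$ and $\alpha_*=\max_{j\ge1}\alpha_j$. Up to a constant factor, which plays no role and which we drop, the fractional noise has spectral measure
$$\nu=|\tau|^{\alpha_0-1}d\tau\otimes\mu,\qquad \mu(d\xi)=\prod_{j=1}^d|\xi_j|^{\alpha_j-1}d\xi. \tag{2}$$
In this notation,
$$\gamma=2-\alpha_0-\tfrac\alpha2,\qquad \theta=\gamma-(1-\alpha_0)_+=1-\tfrac\alpha2-(\alpha_0-1)_+ .$$
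Condition (A) is $\gamma>0$, condition (B) is $2\alpha_0+\alpha_*<7/2$, and $|H|\ge d-1$ is $\alpha\le2$.

Let $B,B'$ be independent standard Brownian motions in $\mathbb R^d$, with expectation $E$. For any spectral measure $\nu$, define
$$X_t(\zeta)=\int_0^te^{i(\tau s+\xi\cdot B_s)}ds,\qquad F_n(\zeta_1,\dots,\zeta_n)=E\prod_{j=1}^nX_t(\zeta_j),$$
$$M_t(\nu)=\sum_{n\ge0}\frac1{n!}\int|F_n|^2d\nu^{\otimes n},\qquad \Lambda_t(\nu)=\log M_t(\nu)\in[0,\infty].$$
The functional $M_t$ is increasing in $\nu$ and obeys monotone convergence. If $\nu$ is finite, expanding the exponential gives
$$M_t(\nu)=Ee^{Q_t(\nu)},\qquad Q_t(\nu)=\int X_t\overline{X'_t}\,d\nu, \tag{3}$$
where $X'_t$ is built from $B'$. The variable $Q_t(\nu)$ is real and bounded. It is the weighted intersection functional of $B$ and $B'$.

### The notion of solution

The Wick product is defined by the usual duality. For a real Schwartz function $\varphi$, put
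$$\mathcal E(\varphi)=e^{W(\varphi)-\frac12\mathbb EW(\varphi)^2},\qquad V_\varphi(s,y)=\int e^{i(\tau s+\xi\cdot y)}\overline{\hat\varphi}\,d\nu .$$
A *solution on $[0,T)$* is a family of square-integrable, $W$-measurable variables $u(t,x)$ with the following property. For every $\varphi$, the function $U(t,x)=\mathbb E[u(t,x)\mathcal E(\varphi)]$ is the mild solution, bounded on compact time intervals, of
$$\partial_tU=\tfrac12\Delta U+V_\varphi U,\qquad U(0,\cdot)=1.$$

**Lemma 4.** A solution on $[0,T)$ exists if and only if $M_t(\nu)<\infty$ for all $t<T$. It is then unique, and $\mathbb Eu(t,x)^2=M_t(\nu)$.

*Proof.* The potential $V_\varphi$ is bounded and smooth. The Feynman–Kac formula gives $U=\sum_n\int\hat f_n\,\overline{\hat\varphi}^{\otimes n}d\nu^{\otimes n}$, where
$$\hat f_n=\frac1{n!}E\prod_{j=1}^n\int_0^te^{i(\tau_j(t-s)+\xi_j\cdot(x+B_s))}ds .$$
On the other hand, $\mathbb E[I_n(f)\mathcal E(\varphi)]=\langle f,\varphi^{\otimes n}\rangle$. Comparing homogeneous terms and polarizing shows that $u$ is a solution exactly when its chaos kernels are the $f_n$. Finally, $\sum_n n!\|f_n\|^2=M_t(\nu)$. ∎

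So solvability means $L^2$ convergence of the chaos series, as in [LHW].

For $H_0\ge1/2$ the solution is also a mild solution with the classical Skorohod integral. To see this, let $g_n$ be the time-ordered product of heat kernels whose symmetrization is $f_n$. Then $n!\|f_n\|^2=\sum_{\pi\in S_n}\langle g_n,g_n^\pi\rangle$. Each term is nonnegative, because the temporal covariance is nonnegative and the spatial Fourier transform of $g_n$ is positive up to a symmetric phase. The squared norm of the $(n-1)$-st chaos of the Skorohod integrand is the subsum over $S_{n-1}$. Hence the integrand is square integrable, and [N, Proposition 1.3.7] applies. For $H_0<1/2$ we use only the duality definition.

### Convexity and scaling

**Lemma 5.** Suppose $\nu\le\sum_j\nu_j$, and let $\vartheta_j>0$ satisfy $\sum_j\vartheta_j\le1$. Then $\Lambda_t(\nu)\le\sup_j\Lambda_t(\nu_j/\vartheta_j)$.

*Proof.* For finitely many finite measures, (3) and Hölder's inequality give $\Lambda_t(\sum\nu_j)\le\sum\vartheta_j\Lambda_t(\nu_j/\vartheta_j)$. The general case follows by truncation and monotone convergence. ∎

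Let $T=tR^2$. By Brownian scaling, $X_t(\tau,\xi)$ has the same law, as a process, as $R^{-2}X_T(\tau/R^2,\xi/R)$. So for any $\mu$,
$$M_t\big(|\tau|^{\alpha_0-1}d\tau\otimes\mu\big)=M_T\big(R^{2\alpha_0-4}|\tau|^{\alpha_0-1}d\tau\otimes\mu(R\,\cdot)\big). \tag{4}$$
For the measure (2) and $\kappa>0$ this becomes
$$M_t(\kappa\nu)=M_T\big(\kappa(t/T)^\gamma\nu\big). \tag{5}$$

## 3. One temporal frequency window

Let $\mathbb D=\{1,2,4,\dots\}$. Put $J_1=[-1,1]$, and $J_m=\{m/2<|\tau|\le m\}$ for $m\in\mathbb D$, $m\ge2$. We write $|\cdot|_\infty$ for the maximum norm.

### 3.1. From a window to time blocks

Fix $m\in\mathbb D$ and a finite symmetric measure $\rho$ on $\mathbb R^d$. Let $h$ be either $h_0=1_{[0,1)}$ or, if $m\ge2$, $h_1=1_{[0,1/2)}-1_{[1/2,1)}$. We have
$$|\hat h_0(\omega)|=\frac{2|\sin(\omega/2)|}{|\omega|},\qquad |\hat h_1(\omega)|=\frac{4\sin^2(\omega/4)}{|\omega|}.$$
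In both cases $1_{J_m}(\tau)\le100|\hat h(\tau/m)|^2$.

Put $c_1=200\pi$. For $\phi\in L^2(\mathbb R)$, Plancherel's theorem gives
$$100\int|\hat h(\tau/m)|^2|\hat\phi(\tau)|^2d\tau=c_1m\int_0^1\sum_{k\in\mathbb Z}\Big|\int h(ms-k-v)\phi(s)\,ds\Big|^2dv .$$
Polarize this identity and apply it to $1_{[0,t]}(s)e^{i\xi\cdot B_s}$ and $1_{[0,t]}(s)e^{i\xi\cdot B'_s}$. Monotonicity of $M_t$, formula (3), and Jensen's inequality in $v$ yield
$$M_t(1_{J_m}d\tau\otimes\rho)\le\sup_{v\in[0,1]}E\exp\sum_kq_{k,v}, \tag{6}$$
where
$$q_{k,v}=c_1m\int Y_{k,v}\overline{Y'_{k,v}}\,d\rho,\qquad Y_{k,v}(\xi)=\int_0^th(ms-k-v)e^{i\xi\cdot B_s}ds.$$

Fix $v$. The term $q_{k,v}$ involves only the *block* $[\frac{k+v}m,\frac{k+v+1}m)\cap[0,t]$. There are at most $mt$ *full* blocks, of length $1/m$, and at most one shorter block at each end of $[0,t]$.

Consider a block of length $\ell\le1/m$. Condition on the past, and let $z$ be the value of $B-B'$ at the left endpoint. After restarting the Brownian motions, the term of this block is the real variable
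$$q(z)=c_1m\int e^{i\xi\cdot z}Y(\xi)\overline{Y'(\xi)}\rho(d\xi),\qquad Y(\xi)=\int_0^\ell\tilde h(s)e^{i\xi\cdot B_s}ds .$$
Here $|\tilde h|\le1$. On a full block $\tilde h(s)=h(ms)$, and if $h=h_0$ then $\tilde h=1$ on every block. Expanding the exponential gives
$$E\big[e^{q(z)}e^{i\eta\cdot(z+B_\ell-B'_\ell)}\big]=\sum_{n\ge0}\frac{(c_1m)^n}{n!}\int e^{iz\cdot(\eta+\xi_1+\dots+\xi_n)}\Big|E\Big[e^{i\eta\cdot B_\ell}\prod_{j=1}^nY(\xi_j)\Big]\Big|^2d\rho^{\otimes n}. \tag{7}$$
The Fourier coefficients on the right are nonnegative. In particular we have the maximum principle $Ee^{q(z)}\le Ee^{q(0)}$.

### 3.2. One spatial scale

Define
$$a(\rho)=\rho(\mathbb R^d),\qquad g(\rho)=\sup_\eta\int\frac{\rho(d\xi)}{1+|\eta+\xi|^2}.$$

**Proposition 6.** There is $c_d>0$ with the following property. Let $m,N\in\mathbb D$ and $D=\max(m,N^2)$. Suppose that $\rho$ is carried by $\{|\xi|_\infty\in J_N\}$ and that
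$$\frac{a(\rho)}D+\frac{mN^2a(\rho)g(\rho)}{D^3}\le c_d. \tag{8}$$
Then $\Lambda_t(1_{J_m}d\tau\otimes\rho)\le t+3$ for all $t>0$.

*Proof.* Write $a=a(\rho)$ and $g=g(\rho)$. Use $h=h_0$ if $m\le N^2$, and $h=h_1$ if $m>N^2$. Constants in this proof depend only on $d$.

*Step 1: moments in a block.* We claim that for $|\xi|_\infty\in J_N$ and $n\ge1$,
$$m\|Y(\xi)\|_{L^n}^2\le\frac{Cn}D\ \text{ on every block},\qquad m\|Y(\xi)\|_{L^n}^2\le\frac{CnN^2}{D^2}\ \text{ on full blocks}. \tag{9}$$

Suppose $m\le N^2$, so that the two claims coincide. If $N=1$, then $m=1$ and $|Y|\le1$. If $N\ge2$, then $|\xi|>N/2$, and Itô's formula gives
$$Y(\xi)=\frac2{|\xi|^2}\Big(1-e^{i\xi\cdot B_\ell}+i\int_0^\ell e^{i\xi\cdot B_s}\,\xi\cdot dB_s\Big).$$
The real and imaginary parts of the martingale have quadratic variation at most $|\xi|^2\ell$. Also $|1-e^{i\xi\cdot B_\ell}|\le|\xi\cdot B_\ell|$. Hence $\|Y\|_{L^n}\le C\sqrt{n\ell}/|\xi|$, which gives (9).

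Suppose $m>N^2$. The first claim follows from $|Y|\le1/m$. On a full block $\tilde h$ has mean zero, so $|Y|\le\int_0^{1/m}|\xi\cdot B_s|\,ds$. Hence $\|Y\|_{L^n}\le C\sqrt n\,Nm^{-3/2}$, which is the second claim.

By (9) and independence, $\|q(z)\|_{L^n}\le Cna/D$. So if $c_d$ is small,
$$\sup_zEe^{q(z)}\le2\quad\text{on every block}. \tag{10}$$

*Step 2: the transfer kernel.* For a full block, the right side of (7) has the form $\int e^{iz\cdot\eta'}\Pi(\eta,d\eta')$, where
$$\Pi(\eta,\cdot)=e^{-|\eta|^2/m}\delta_\eta+K(\eta,\cdot)$$
and $K$ is a positive kernel. By Hölder's inequality, (9), and $n^n\le e^nn!$, every $\phi\ge0$ satisfies
$$K\phi(\eta)\le\sum_{n\ge1}\sigma^n\int\phi(\eta+\xi_1+\dots+\xi_n)\,d\rho^{\otimes n},\qquad \sigma=\frac{C_1N^2}{D^2}. \tag{11}$$
Take $k$ consecutive full blocks, started from $z$. By the Markov property, the exponential of the sum of their terms has expectation $\int e^{iz\cdot\eta}\Pi^k(0,d\eta)\le\Pi^k1(0)$. Using (10) for the two end blocks, (6) gives
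$$M_t(1_{J_m}d\tau\otimes\rho)\le4\max_{k\le mt}\Pi^k1(0). \tag{12}$$

*Step 3: a supersolution.* Put
$$G(\eta)=1+\frac m{1+|\eta|^2},\quad \bar G=\frac{17D}{N^2},\quad x=\sigma a\bar G,\quad y=\sigma mg,\quad b=2+2y .$$
The numbers $x$ and $xy$ are constant multiples of the two terms in (8). We can therefore choose $c_d$ so that $x(4+8y)\le1$. In particular $\sigma a\le x\le1/4$.

Call $\eta$ *low* if $|\eta|_\infty\le N/4$. Define $w=2G$ at low points and $w=bG$ elsewhere. Since $G\le\bar G$ at points that are not low,
$$w(\eta)\le b\bar G+\frac{2m}{1+|\eta|^2}\quad\text{for all }\eta.$$
So for $\phi=w$, the $n$-th term of (11) is at most $bx^n+2yx^{n-1}$.

If $\eta$ is low and $|\xi|_\infty\in J_N$, then $w(\eta+\xi)\le b\bar G$. Indeed, for $N\ge2$ the point $\eta+\xi$ is not low, and for $N=1$ we have $G\le\bar G$ everywhere. So at low points the term $n=1$ is at most $bx$.

Now sum over $n$ and use $2bx+4xy=x(4+8y)\le1$. We get
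$$Kw\le1\ \text{ at low points},\qquad Kw\le1+2y\ \text{ everywhere}. \tag{13}$$
Hence $1+Kw\le w/G$. With $r=(1+|\eta|^2)/m$ we also have
$$e^{1/m}-e^{-|\eta|^2/m}\ge1-e^{-r}\ge\frac r{1+r}=\frac1{G(\eta)} .$$
It follows that $1+\Pi w\le e^{1/m}w$. Iterating this inequality gives $\sum_{j<k}e^{-(j+1)/m}\Pi^j1\le w$.

Finally, $\Pi\phi(0)=\phi(0)+K\phi(0)$. Therefore, by (13),
$$\Pi^k1(0)=1+\sum_{j<k}K\Pi^j1(0)\le1+e^{k/m}Kw(0)\le1+e^{k/m}.$$
By (12), $M_t\le8e^t\le e^{t+3}$. ∎

### 3.3. A tail estimate for the critical case

When $\alpha=2$, the high spatial scales must be treated together.

**Proposition 7.** Let $\mu$ be a symmetric measure such that
$$\mu(\eta+[-s,s]^d)\le C_0\,s(s+|\eta|)\qquad(s\ge1,\ \eta\in\mathbb R^d). \tag{14}$$
There is $\varepsilon_0=\varepsilon_0(d,C_0)>0$ such that, for all $m\in\mathbb D$ and $t>0$,
$$\Lambda_t\big(\varepsilon_01_{J_m}d\tau\otimes1_{\{|\xi|_\infty>m^2\}}\mu\big)\le t+2.$$

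*Proof.* By monotone convergence it suffices to treat $\rho=\varepsilon_01_{\{m^2<|\xi|_\infty\le R\}}\mu$, uniformly in $R$. Use $h=h_0$. We show that $Ee^{q(0)}\le1+1/m$ on every block. The maximum principle, the Markov property and (6) then give $M_t\le(1+1/m)^{mt+2}\le e^{t+2}$.

Fix $n\ge1$. Put $\lambda=nm$ and $\omega(\eta)=(1+|\eta|^2/\lambda)^{1/2}$. For $\pi\in S_n$, let $\eta^\pi_k=\xi_{\pi(1)}+\dots+\xi_{\pi(k)}$. Ordering the time variables and using $\lambda\ell\le n$, we get
$$E\prod_{j=1}^nY(\xi_j)=\sum_\pi\int_{r_k\ge0,\ \sum r_k\le\ell}e^{-\frac12\sum_kr_k|\eta_k^\pi|^2}dr\le e^{n/2}\sum_\pi\prod_{k=1}^n\frac2{\lambda\,\omega(\eta^\pi_k)^2}.$$
Apply Minkowski's inequality and $n!\,m^n\le\lambda^n$. The $n$-th term of (7), at $z=\eta=0$, is at most
$$(C/\lambda)^n\int\prod_{k=1}^n\omega(\xi_1+\dots+\xi_k)^{-4}d\rho^{\otimes n}. \tag{15}$$
Dyadic decomposition and (14) give
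$$\int\omega(\eta+\xi)^{-3}\mu(d\xi)\le C\sum_{j\ge0}2^{-3j}\,2^j\sqrt\lambda\,\big(2^j\sqrt\lambda+|\eta|\big)\le C\lambda\,\omega(\eta),$$
$$\int_{|\xi|_\infty>m^2}\omega(\xi)^{-3}\mu(d\xi)\le C\lambda^{3/2}m^{-2}\le C\lambda\sqrt n/m .$$
In (15), replace the last factor $\omega^{-4}$ by the larger $\omega^{-3}$. Integrate $\xi_n,\dots,\xi_2$ in turn using the first bound. Each integration turns the preceding factor $\omega^{-4}$ into $\omega^{-3}$. Then integrate $\xi_1$ using the second bound.

The result is at most $(C\varepsilon_0)^n\sqrt n/m$. For small $\varepsilon_0$, the sum over $n\ge1$ is at most $1/m$. ∎

## 4. Summing the scales

**Proposition 8.** Let $\nu=|\tau|^{\alpha_0-1}d\tau\otimes\mu$. Assume one of the following.

* (a) $\mu$ is given by (2), conditions (A) and (B) hold, and $\alpha\le2$.
* (b) $0<\alpha_0<1$, and $\mu(\eta+[-s,s]^d)\le s^2$ for all $s\ge1$ and all $\eta$.

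Then there is $\varepsilon>0$, depending only on $d$ and the exponents, such that
$$\Lambda_T\big(\varepsilon T^{-(1-\alpha_0)_+}\nu\big)\le T+3\qquad(T\ge1). \tag{16}$$

*Proof.* Let $\tilde\nu=(1\vee|\tau|)^{\alpha_0-1}d\tau\otimes\mu$. In Steps 1–3 we show that, for small $\varepsilon$,
$$\Lambda_T(\varepsilon\tilde\nu)\le T+3. \tag{17}$$

*Step 1: spatial cells.* In case (a), partition $\mathbb R^d$ into the cells $J_{N_1}\times\dots\times J_{N_d}$, and call $N=\max_jN_j$ the size of the cell. Put
$$\beta=\max(2\alpha-2,\ 2\alpha_*-1).$$
In case (b), use the cells $\{|\xi|_\infty\in J_N\}$, of size $N$, and put $\alpha=\beta=2$.

In both cases the hypotheses give
$$-1<\beta<3,\qquad 2\alpha_0+\beta/2<3. \tag{18}$$
Moreover, $\alpha_0<1$ whenever $\alpha=2$.

We claim that the restriction $\mu'$ of $\mu$ to a cell of size $N$ satisfies
$$a(\mu')\le CN^\alpha,\qquad a(\mu')g(\mu')\le CN^\beta\log(2N). \tag{19}$$
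Since $\mu'$ is carried by $[-N,N]^d$, dyadic decomposition gives
$$g(\mu')\le8\sum_{s\in\mathbb D,\ s\le N}s^{-2}\sup_\eta\mu'(\eta+[-s,s]^d).$$
This proves (19) in case (b).

In case (a), we have $a(\mu')\le C\prod_jN_j^{\alpha_j}$, and the supremum above is at most $C\prod_jN_j^{\alpha_j}\min(1,s/N_j)$. It remains to show that
$$s^{-2}\prod_{j=1}^dN_j^{2\alpha_j}\min(1,s/N_j)\le N^\beta\qquad(1\le s\le N).$$
The $j$-th factor is at most $\max(s^{2\alpha_j},sN^{2\alpha_j-1})$, and it equals $sN^{2\alpha_j-1}$ when $N_j=N$. So for some nonempty set $S$ of indices, the left side is at most
$$s^{-2}\prod_{j\in S}sN^{2\alpha_j-1}\prod_{j\notin S}s^{2\alpha_j}.$$
For fixed $S$ this expression is monotone in $s$. At $s=N$ it equals $N^{2\alpha-2}$. At $s=1$ it equals $N^{\sum_{j\in S}(2\alpha_j-1)}$. The last exponent is at most $2\alpha_*-1$ if $|S|=1$, and at most $2\alpha-2$ if $|S|\ge2$. This proves (19).

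*Step 2: a power saving.* The measure $\tilde\nu$ is at most the sum, over all $m$ and all cells, of the pieces $1_{J_m}d\tau\otimes\rho$ with $\rho=2m^{\alpha_0-1}\mu'$.

If $\alpha=2$, then for each $m$ we merge all pieces with $N>m^2$ into one *tail piece*. All other pieces are called *ordinary*.

For an ordinary piece, (19) and $N^2\le D$ give
$$\frac{a(\rho)}D\le Cm^{\alpha_0-1}D^{\alpha/2-1},\qquad \frac{mN^2a(\rho)g(\rho)}{D^3}\le Cm^{2\alpha_0-1}D^{\beta/2-2}\log(2D).$$
Recall that $1\le m\le D$.

* If $\alpha<2$, the first quantity is at most $CD^{-\theta}$, and $\theta>0$.
* If $\alpha=2$, then $D\le m^4$, so the first quantity is at most $CD^{-(1-\alpha_0)/4}$.
* The second quantity is at most $CD^{(2\alpha_0-1)_++\beta/2-2}\log(2D)$, and this exponent is negative by (18).

So there is $\delta>0$ such that the two quantities are at most $CD^{-\delta}$ and $CD^{-2\delta}$, respectively.

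*Step 3: recombination.* Give an ordinary piece the weight $\vartheta=c'D^{-\delta}$, and a tail piece the weight $\vartheta=c'm^{\alpha_0-1}$. At most $C(\log 2D)^{d+1}$ ordinary pieces share a given $D\in\mathbb D$. Hence the weights sum to at most $1$ if $c'$ is small.

By Step 2, for small $\varepsilon$ the measure $\varepsilon\rho/\vartheta$ satisfies (8) for every ordinary piece. So Proposition 6 applies to these pieces.

Proposition 7 applies to the tail pieces once $2\varepsilon/c'\le\varepsilon_0$, provided (14) holds. This is clear in case (b). In case (a) with $\alpha=2$, the integral $\int_{\eta_j-s}^{\eta_j+s}|r|^{\alpha_j-1}dr$ is at most $Cs^{\alpha_j}$ if $\alpha_j\le1$, and at most $Cs^{\alpha_j}(1+|\eta|/s)$ if $\alpha_j>1$. At most one index has $\alpha_j>1$, so (14) holds.

Lemma 5 now gives (17).

*Step 4: low temporal frequencies.* If $\alpha_0\ge1$, then $\nu\le\tilde\nu$ and (16) follows.

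Let $\alpha_0<1$. We claim that every bounded $\phi$ supported in $[0,T]$ satisfies
$$\int|\hat\phi(\tau)|^2(T|\tau|)^{\alpha_0-1}d\tau\le C\int|\hat\phi(\tau)|^2(1\vee|\tau|)^{\alpha_0-1}d\tau. \tag{20}$$
On $|\tau|>1/T$ the weights compare pointwise, since $T|\tau|\ge1\vee|\tau|$.

For the remaining range, fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$, so that $\phi=\phi\,\chi(\cdot/T)$. For $|\tau|\le1/T$, the Cauchy–Schwarz inequality gives
$$|\hat\phi(\tau)|^2\le CT\int|\hat\phi(r)|^2\,|\hat\chi(T(\tau-r))|\,dr\le CT\int|\hat\phi(r)|^2(1\vee|r|)^{\alpha_0-1}dr .$$
Since $\int_{|\tau|\le1/T}(T|\tau|)^{\alpha_0-1}d\tau=2/(\alpha_0T)$, this proves (20).

In each variable $\tau_j$, the function $F_n$ at time $T$ is the Fourier transform of a bounded function supported in $[0,T]$. Applying (20) to each variable in turn gives $M_T(\varepsilon T^{\alpha_0-1}\nu)\le M_T(C\varepsilon\tilde\nu)$. After decreasing $\varepsilon$, (16) follows from (17). ∎

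## 5. Lower bounds

For $H_0\ge1/2$ the next lemma is contained in [LHW]. The proof below covers all $H_0$.

**Lemma 9.** For the noise (2), if (A) or (B) fails, then $M_t=\infty$ for every $t>0$.

*Proof.* Fix $t$ and put $\psi(\zeta)=|\xi|^2/2-i\tau$. Constants may depend on $t$, and $N\in\mathbb D$ is large.

We have $F_1=(1-e^{-t\psi})/\psi$. Hence $|F_1|\ge cN^{-2}$ on $[N^2,2N^2]\times[N,2N]^d$, and this box contributes at least $cN^{-2\gamma}$ to $\int|F_1|^2d\nu$. If (A) fails, the sum over $N$ diverges.

Next, splitting according to the order of the two times,
$$F_2(\zeta_1,\zeta_2)=\sum_{j=1}^2\int_0^te^{-s\psi(\zeta_1+\zeta_2)}\,\frac{1-e^{-(t-s)\psi(\zeta_j)}}{\psi(\zeta_j)}\,ds .$$
Relabel the coordinates so that $\alpha_1=\alpha_*$. Choose $r\in(0,1/2]$ such that $|F_1(\zeta)|\ge t/2$ for $|\zeta|\le r$. Consider the region
$$\zeta_1\in[N^2,2N^2]\times[N,2N]\times[1,2]^{d-1},\qquad |\zeta_1+\zeta_2|\le r .$$
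On this region, $\operatorname{Re}\psi(\zeta_j)$ and $|\psi(\zeta_j)|$ are both comparable to $N^2$ for $j=1,2$. Therefore
$$F_2=\Big(\frac1{\psi(\zeta_1)}+\frac1{\psi(\zeta_2)}\Big)F_1(\zeta_1+\zeta_2)+O(N^{-4}).$$
The bracket has real part at least $cN^{-2}$, so $|F_2|\ge cN^{-2}$.

The region has volume at least $cN^3$, and the density of $\nu^{\otimes2}$ on it is at least $cN^{4(\alpha_0-1)+2(\alpha_*-1)}$. So it contributes at least $cN^{4\alpha_0+2\alpha_*-7}$ to $\int|F_2|^2d\nu^{\otimes2}$. The regions are disjoint, and the sum over $N$ diverges if (B) fails. ∎

We next use the standard small-ball bound
$$P\big(\sup_{s\le t}|B_s|\le r\big)\ge e^{-Ct/r^2}.$$
Let $\nu=|\tau|^{\alpha_0-1}d\tau\otimes\mu$ with $\mu$ arbitrary. For $R>0$ put
$$A=\{|\tau|\le1/(2t),\ |\xi|\le R\},\qquad \Gamma=\big\{\sup_{s\le t}|B_s|\le1/(4R)\big\}.$$
If $B,B'\in\Gamma$ and $(\tau,\xi)\in A$, then $|\tau(s-r)+\xi\cdot(B_s-B'_r)|\le1$ for $s,r\in[0,t]$. Since $\cos1>1/2$,
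$$P(\Gamma)\ge e^{-CtR^2},\qquad Q_t(1_A\nu)\ge c\,t^{2-\alpha_0}\mu\{|\xi|\le R\}\quad\text{for }B,B'\in\Gamma. \tag{21}$$

**Lemma 10.** Let $\nu$ be given by (2). For all $t>0$ and $T\ge1$, there are a bounded symmetric set $A$ and a set of paths $\Gamma$ such that
$$P(\Gamma)\ge e^{-CT},\qquad Q_t(1_A\nu)\ge c\,t^\gamma T^{1-\theta}\quad\text{for }B,B'\in\Gamma .$$
The constants do not depend on $t$ or $T$.

*Proof.* If $\alpha_0\le1$, take $R^2=T/t$ in (21).

Let $\alpha_0>1$, so that $\theta=\gamma$. By the Brownian scaling used for (5), we may assume $t=T$. We must then show $Q_T(1_A\nu)\ge cT$.

Take $A=[-3,3]\times[-2,2]^d$, and let $\|\cdot\|$ be the norm of $L^2(1_A\nu)$. Let $X^0=\int_0^Te^{i(\tau+\xi_1)s}ds$, the value of $X_T$ on the path $s\mapsto se_1$. We have $|X^0|\ge T/2$ when $1\le\xi_1\le2$ and $|\tau+\xi_1|\le1/(2T)$. Hence $\|X^0\|^2\ge cT$.

Let $\Gamma=\{\sup_{s\le T}|B_s-se_1|\le r\}$. The weight $|\tau|^{\alpha_0-1}$ is bounded on $A$, so Plancherel's theorem in $\tau$ gives $\|X_T-X^0\|^2\le Cr^2T$ on $\Gamma$. Fix $r$, independent of $T$, so small that $\|X_T-X^0\|\le\|X^0\|/4$ on $\Gamma$. Then for $B,B'\in\Gamma$,
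$$Q_T(1_A\nu)=\langle X_T,X'_T\rangle\ge\tfrac7{16}\|X^0\|^2\ge cT.$$
Finally, the Cameron–Martin formula gives $P(\Gamma)\ge e^{-T/2}P(\sup_{s\le T}|B_s|\le r)\ge e^{-CT}$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** By Lemma 4, it suffices to decide when $M_t$ is finite. By Lemma 9 we may assume (A) and (B). Then $\gamma>0$, and $\theta=\min(\gamma,1-\alpha/2)$ has the sign of $|H|-(d-1)$. By (5), $M_t$ is nondecreasing in $t$.

If $\theta\ge0$, then (5) and Proposition 8(a) give
$$\Lambda_t(\kappa\nu)\le T+3\qquad\text{whenever } T\ge1\text{ and }\kappa t^\gamma\le\varepsilon T^\theta. \tag{22}$$
For any $\theta$, monotonicity, (3) and Lemma 10 give
$$\Lambda_t(\nu)\ge c\,t^\gamma T^{1-\theta}-2CT\qquad(T\ge1). \tag{23}$$

* If $\theta>0$, then (22) with $T$ large shows that $M_t<\infty$ for every $t$.
* If $\theta=0$, then (22) gives $M_t<\infty$ for small $t$. Letting $T\to\infty$ in (23) gives $M_t=\infty$ for large $t$.
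* If $\theta<0$, letting $T\to\infty$ in (23) gives $M_t=\infty$ for every $t>0$. ∎

**Proof of Theorem 2.** Nelson's hypercontractivity theorem [N, Theorem 1.4.1] gives
$$\|u(t,x)\|_{L^p}^2\le\sum_n(p-1)^n\,\mathbb EI_n(f_n)^2=M_t((p-1)\nu).$$
Apply (22) with $T=\max\big(1,(pt^\gamma/\varepsilon)^{1/\theta}\big)$. This proves the finiteness of all moments and the upper bound.

For the lower bound, let $k=\lfloor p\rfloor$, and take $A$ and $\Gamma$ from Lemma 10. Let $\dot W_A$ be the part of the noise with frequencies in $A$. It is a smooth Gaussian field. The conditional expectation $u_A$ of $u(t,x)$ given $\dot W_A$ has chaos kernels $\hat f_n1_{A^n}$. Therefore
$$u_A=E\exp\big(Z-\tfrac12\mathbb EZ^2\big),\qquad Z=\int_0^t\dot W_A(t-s,x+B_s)\,ds .$$
Let $Q^{ij}$ denote $Q_t(1_A\nu)$ evaluated on the $i$-th and $j$-th of $k$ independent Brownian motions. By Jensen's inequality and Lemma 10,
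$$\mathbb E|u(t,x)|^k\ge\mathbb Eu_A^k=E\exp\sum_{i<j}Q^{ij}\ge\exp\big(c\,k^2t^\gamma T^{1-\theta}-CkT\big).$$
Choose $T$ by $T^\theta=ckt^\gamma/(C+1)$. Then $T\ge1$ when $pt^\gamma$ is large, and the exponent above equals $kT$. Hence
$$\log\mathbb E|u(t,x)|^p\ge\frac pk\log\mathbb E|u(t,x)|^k\ge pT.$$
Since $k\ge p/2$, this is the lower bound. ∎

**Proof of Theorem 3.** Here $1-\alpha_0=2H_0-1>0$. By (3) and (21),
$$\Lambda_t(\nu)\ge tR^2\big(c\,t^{1-\alpha_0}R^{-2}\mu\{|\xi|\le R\}-C\big).$$
Letting $R\to\infty$ along a suitable sequence proves divergence when $Lt^{1-\alpha_0}$ is large.

Now let $L<L'<\infty$. Fix $\phi=\chi*\chi$, with $\chi\in C_c^\infty(\mathbb R^d)$ even and nonnegative, such that $\phi\ge1$ on $[-1,1]^d$. Both $\hat\phi$ and the spatial covariance are nonnegative. So
$$\eta\mapsto\int\phi\big((\xi-\eta)/s\big)\,\mu(d\xi)$$
is the Fourier transform of a finite positive measure, and it is maximal at $\eta=0$. It follows that, for all large $s$,
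$$\sup_\eta\mu(\eta+[-s,s]^d)\le C_dL's^2 .$$

Consequently, for large $R$ the measure $\mu_R=\mu(R\,\cdot)/(C_dL'R^2)$ satisfies hypothesis (b) of Proposition 8, and $T=tR^2\ge1$. By (4),
$$M_t(\nu)=M_T\big(C_dL't^{1-\alpha_0}\,T^{\alpha_0-1}\,|\tau|^{\alpha_0-1}d\tau\otimes\mu_R\big).$$
By (16), this is finite if $C_dL't^{1-\alpha_0}\le\varepsilon$. Since $L'>L$ was arbitrary, the theorem follows. ∎
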